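\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}
\renewcommand{\epsilon}{\varepsilon}

\title{Youden's Demon Lives in Every Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Outside an event of probability about $.293/\sqrt d$, a sample of $d+2$ uniform points from the $d$-dimensional cube can be taken to be an exact affine image of a Gaussian sample, and the constant is best possible. We prove such a statement for every convex body, and indeed every log-concave distribution: for up to $d+d^c$ points we give an asymptotic formula for the total variation distance between the Gale dual of the sample and the Gaussian Gale dual. For the Radon partition of $d+2$ points the leading term cancels. Thus the equivalence of Sylvester's problem with Youden's demon problem, found by Frick, Newman and Pegden for Gaussian points, holds for all log-concave distributions with error $(\log d)^{O(1)}/d$. This is optimal up to the logarithmic factor.
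\end{abstract}

\maketitle

\section{Introduction}

In 1864 Sylvester \cite{Syl} asked how likely four random points in the plane are to form a convex quadrilateral. For uniform points in a convex body the answer depends on the body, and by Blaschke's theorem \cite{Bla} it ranges from $2/3$ to about $.704$. For Gaussian points it is about $.649$. In higher dimensions, $d+2$ points in general position in $\R^d$ split in exactly one way into two sets whose convex hulls meet. This is their \textbf{Radon partition}, which we view as a partition of the indices. The points are in convex position unless one part is a singleton. We write $X_d(\mu)$ for the size of the smaller part when the points are independent with law $\mu$.

The \textbf{Youden partition} of $n$ independent standard Gaussian numbers separates those above the sample mean from those below. Youden's demon problem asks for the probability $P(n,k)$ that exactly $k$ lie above. Let $\gamma$ be the standard Gaussian measure on $\R^d$. We state the theorem of Frick, Newman and Pegden in the form that its proof gives.

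\begin{theorem}[Frick, Newman and Pegden \cite{FNP}]\label{t.fnp}
The Radon partition of $d+2$ independent points with law $\gamma$ is distributed as the Youden partition. Hence $\Pr(X_d(\gamma)=k)$ equals $2P(d+2,k)$ for $k<\frac{d+2}2$, and $P(d+2,k)$ for $k=\frac{d+2}2$.
\end{theorem}

The Gaussian case is now well understood. Kuchelmeister \cite{Kuc} gave an integral formula for $P(n,k)$. Kabluchko and Panzo \cite{KP} recovered it and found formulas for beta-type distributions, which include the ball. Chan, Kalai, Narayanan, Ter-Saakov and White \cite{CKNTW} proved ultra log-concavity and a central limit theorem, and asked about unimodality for convex bodies. White \cite{Whi} treated more than $d+2$ Gaussian points, Kabluchko \cite{Kab} developed the duality for random cones, and Barysheva \cite{Bar} extended Theorem~\ref{t.fnp} to linear combinations of Gaussian points. Like the earlier work of Baryshnikov and Vitale \cite{BV}, these results rest on rotational symmetry, which a general convex body lacks.

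\begin{question}
How much of Theorem~\ref{t.fnp} survives for uniform points in an arbitrary convex body?
\end{question}

The planar values show that exact equality is lost. We prove that the loss vanishes with the dimension, uniformly in the body. A distribution is \textbf{log-concave} if it has a density whose logarithm is concave; the uniform distribution on a convex body is an example. Throughout, $C$, $c$ and the constants implied by $O(\cdot)$ are positive and absolute.

\begin{theorem}\label{t.radon}
For every $d\ge2$ and every log-concave distribution $\mu$ on $\R^d$, the Radon partition of $d+2$ independent points with law $\mu$ is within total variation distance $O((\log d)^C/d)$ of the Youden partition. In particular,
\[
\sum_k\big|\Pr(X_d(\mu)=k)-\Pr(X_d(\gamma)=k)\big|=O\Big(\frac{(\log d)^C}{d}\Big).
\]
For the density proportional to $e^{-|x|}$ and large $d$, this sum is at least $1/(d(\log d)^C)$.
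\end{theorem}

Behind this is a statement about the whole Gale dual, which also allows more points. Let $\delta(\mu,n)$ be the total variation distance between the Gale duals, taken up to linear maps, of $n$ independent points with law $\mu$ and of $n$ independent points with law $\gamma$. After an affine map, $\mu$ is \textbf{isotropic}: it has mean zero and identity covariance. For $X$ with this law, put
\[
\kappa=\kappa(\mu)=\frac{\Var|X|^2}{d}-2 .
\]

\begin{theorem}\label{t.gale}
For all $d,m\ge2$ and every log-concave distribution $\mu$ on $\R^d$,
\[
\delta(\mu,d+m)=\frac{|\kappa(\mu)|}{4}\sqrt{\frac{m^2-1}{\pi d}}+O\Big(\frac{(m\log d)^C}{d}\Big).
\]
\end{theorem}

For instance, $\sqrt d\,\delta(\mu,d+2)$ tends to about $.293$ for the cube, where $\kappa=-6/5$, and to about $.489$ for the ball, where $\kappa\to-2$. In general $|\kappa|\le6$, by the sharp thin-shell inequality \cite{CK}. Since the Gale dual determines the points up to an affine map, we obtain:

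\begin{corollary}
Let $\mu$ be log-concave, $d\ge C$ and $2\le m\le d^c$. Samples of $d+m$ independent points from $\mu$ and from $\gamma$ can be coupled so that, with probability at least $1-m/\sqrt d$, an invertible affine map carries one to the other. In particular, the laws of their order types are within total variation distance $m/\sqrt d$.
\end{corollary}

The central limit theorem of \cite{CKNTW} transfers as well:

\begin{corollary}
For any log-concave distributions $\mu_d$ on $\R^d$, the variable $(d/2-X_d(\mu_d))/\sqrt d$ converges in law to the absolute value of a centered Gaussian of variance $\frac14-\frac1{2\pi}$.
\end{corollary}

The main term in Theorem~\ref{t.gale} suggests that $\delta(\mu,d+m)\to0$ whenever $m=o(\sqrt d)$. We do not prove this, and the exponent $c$ given by our argument is very small. Our errors are also additive, so they do not give the asymptotics of very rare events such as $X_d(\mu)=1$.

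We prove both theorems by replacing the points with Gaussian ones, in the manner of Lindeberg, and extrapolating in the number of replacements. The closest earlier result we know without rotational symmetry is due to Nguyen and Vu \cite{NV}. For matrices with independent subgaussian entries, they showed that $d^c$ coordinates of the kernel vector are asymptotically Gaussian. Here the entries may be dependent, and we need all coordinates at once.

Several of our tools are borrowed. Projecting away the span of most of the points is a device of Tao and Vu \cite{TV}. Lemma~\ref{l.tame} is a relative of Klartag's central limit theorem for convex bodies \cite{KlaCLT}. Its proof uses Eldan's stochastic localization \cite{Eld,LeeV}, which was applied to central limit theorems in \cite{EMZ}. Our uses of the Poincar\'e inequality follow ideas from \cite{JB,CFP}.

\section{Gale duality}\label{s.gale}

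Let $n=d+m$, and for $x_1,\dots,x_n\in\R^d$ in general position let
\[
V=\Big\{v\in\R^n:\sum_i v_ix_i=0\Big\}.
\]
This space has dimension $m$, and the affine dependencies form the subspace $V\cap\one^\perp$. A \textbf{Gale dual} consists of the rows of a matrix whose columns are a basis of $V\cap\one^\perp$. Up to linear maps, it therefore carries the same information as that subspace. When $m=2$ the subspace is a line, and the signs of a spanning vector give the Radon partition. For Gaussian points $V$ is uniformly distributed on the Grassmannian, which implies Theorem~\ref{t.fnp}.

From now on $\mu$ is isotropic and log-concave, and $x_1,\dots,x_n$ are independent, each with law $\mu$ or $\gamma$. We write $a\lesssim b$, or $a=\tO(b)$, for $|a|\le C(m\log d)^Cb$. We may assume that $d$ is large and $m\le d^c$, since otherwise the upper bounds hold trivially for large $C$. The constant $c$ is chosen last, so that every factor hidden by $\lesssim$ is at most $d^{1/10^4}$. A quantity is \textbf{negligible} if it is $O_A(d^{-A})$ for every $A$. An event holds \textbf{with overwhelming probability} (w.o.p.) if it fails with negligible probability. We use $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors, and $\|\cdot\|$ for the operator norm.

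For $m<K\le n$ let $E_K=\spn(x_i:i>K)$, and let $\pi_K$ be the orthogonal projection onto $E_K^\perp$, which has rank $K-m$. Fix $k$ with $d^{1/500}\le k\le n$, and abbreviate
\[
E=E_k,\qquad \pi=\pi_k,\qquad q=k-m.
\]
We call $x_1,\dots,x_k$ the \textbf{inner} points and the others the \textbf{outer} points. For $i\le k$ write $x_i=y_i+z_i$ with $y_i=\pi x_i$. Let $\theta$ be a $k\times m$ matrix whose columns are a uniformly random orthonormal basis of the linear dependencies of $y_1,\dots,y_k$. Let $\theta_1,\dots,\theta_k\in\R^m$ be its rows, and put
\[
W=\sum_{i\le k}z_i\theta_i^T .
\]
This matrix lies in $E^m$, the space of matrices with $m$ columns from $E$. For any $W\in E^m$ there are unique $\theta_{k+1},\dots,\theta_n\in\R^m$ with
\begin{equation}\label{e.solve}
W+\sum_{i>k}x_i\theta_i^T=0 .
\end{equation}
The matrix with rows $\theta_1,\dots,\theta_n$ has column span $V$. So $V$ is a function of $\theta$, $W$ and the outer points.

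For a suitable $\Lambda\lesssim1$, call a run of consecutive vectors $\theta_i$ \textbf{regular} if
\[
|\theta_i|^2\le\frac\Lambda k\qquad\text{and}\qquad\sum_{h\in J}\theta_h\theta_h^T\succeq\frac{|J|}{\Lambda k}I
\]
for every index $i$ in the run and every interval $J$ in the run with $|J|\ge\sqrt k$.

\begin{lemma}\label{l.regular}
The sequence $\theta_1,\dots,\theta_n$ is regular w.o.p.
\end{lemma}

\begin{proof}
Take an index $i$ and an interval $S$ of $m+\lceil\log^{10}d\rceil$ other indices. Let $\pi'$ project onto the orthogonal complement of the span of the remaining points. Its rank is $\lceil\log^{10}d\rceil+1$, so by \eqref{e.conc} below, w.o.p.\ $|\pi'x_i|\ge1$ and $|\pi'x_h|\lesssim1$ for $h\in S$. Applying $\pi'$ to $\sum v_hx_h=0$ gives $v_i^2\lesssim\sum_{h\in S}v_h^2$ for all $v\in V$. Summing over disjoint intervals $S\subseteq J$ gives
$\theta_i\theta_i^T\preceq\frac{\Lambda}{|J|}\sum_{h\in J}\theta_h\theta_h^T$.
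Since $\sum_{i\le k}\theta_i\theta_i^T=I$, the first condition follows by taking $J=[k]$, and the second by summing over $i\le k$.
\end{proof}

Here is the picture behind the rest of the proof. Move an outer point $x_i$ parallel to the span of the later points. This changes neither the spaces $E_K$ nor $\theta_1,\dots,\theta_i$, and it affects the later vectors just as a translation of $W$ would. So the randomness of the outer points smooths any function of $V$ in the variable $W$. The smoothing fails in directions where sections of $\mu$ are thin, but there are few of these. The smoothed function behaves as if the dimension were $k^{6/5}$ rather than $d$.

It follows that replacing one point by a Gaussian point has a small effect. These effects are too large to be summed, but they multiply when we take differences in several points at once. The expectation of a function of $V$ is therefore nearly a polynomial in the number of Gaussian points. This polynomial can be read off at the Gaussian end.

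\section{Projections and sections of log-concave distributions}

Marginals, conditional laws on affine subspaces, and independent sums of log-concave distributions are log-concave; see \cite{BGVV} for background. Let $X$ be isotropic and log-concave in dimension $d'\le d$. By Klartag \cite{Kla}, its density is at most $(C\log d)^{d'}$, and it satisfies the Poincar\'e inequality
\[
\Var f(X)\le C\log d\;\E|\nabla f(X)|^2 .
\]
(We do not need the recent dimension-free bound \cite{BKL}.) This implies $\|f-\E f\|_p\le Cp\sqrt{\log d}\,\|\nabla f\|_p$ for $p\ge2$. Combining this with Borell's inequality $\|BX\|_p\le Cp|B|$, we have for each fixed matrix $B$, w.o.p.\ and in each fixed $L^p$,
\begin{equation}\label{e.conc}
|X|=\sqrt{d'}+O(\log^3d),\qquad |BX|\lesssim|B|,\qquad X^TBX=\tr B+\tO(|B|).
\end{equation}
We also use the crude bound
\begin{equation}\label{e.shift}
d_{TV}(X+u,X)\le Cd^2|u| .
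\end{equation}
Indeed, the density $\rho$ is at least $e^{-Cd^2}\sup\rho$ at every $w$ with $|w|\le1/9$ \cite[Theorem 5.14]{LV}. By log-concavity, $(1-\epsilon)X+\epsilon w$ then has density at most $e^{C\epsilon d^2}\rho$ for $\epsilon\le1/2$. Comparing $w$ with $0$ gives \eqref{e.shift}.

Now let $d'=d$, let $\beta_t$ be an independent Brownian motion, and let $\mu_t$ be the law of $X$ given $tX+\beta_t$. Write $a_t$, $A_t$ and $T_t$ for its mean, covariance and tensor of third central moments, and $T_t(u)$ for the matrix $T_t(u,\cdot,\cdot)$. The measure $\mu_t$ is $t$-strongly log-concave. So $A_t\preceq I/t$, and $\mu_t$ and its sections have Poincar\'e constant at most $1/t$. For another Brownian motion $\beta'$ we have \cite{Eld,LeeV}
\begin{equation}\label{e.sde}
da_t=A_t\,d\beta'_t,\qquad dA_t=T_t(d\beta_t')-A_t^2\,dt .
\end{equation}
Put $t_0=\log^{-4}d$. The first three parts of the next lemma are standard in this theory.

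\begin{lemma}\label{l.loc}
\textup{(a)} $|T_t(u)|\le C\sqrt{\log d}\,\|A_t\|^{3/2}|u|$.

\textup{(b)} W.o.p.\ $\frac12I\preceq A_t\preceq2I$ for all $t\le t_0$.

\textup{(c)} For each $t>0$, w.o.p.\ $\|A_t\|\lesssim1/(1+t)$ and $\tr A_t\gtrsim d/(1+t)$.

\textup{(d)} Let $\pi'$ be a fixed orthogonal projection of rank at most $K$, where $K\ge d^{1/500}$. W.o.p.\ the covariance of $X$ given $t_0X+\beta_{t_0}$ and $\pi'X$, as an operator on $\ker\pi'$, has fewer than $K$ eigenvalues below $(\log d)^{-C}$.
\end{lemma}

\begin{proof}
The number $\langle T_t(u),B\rangle$ is the covariance of $\langle u,x\rangle$ and $(x-a_t)^TB(x-a_t)$ under $\mu_t$, so the Poincar\'e inequality gives (a). Until $A_t$ leaves the range in (b), part (a) gives $\sum_iT_t(e_i)^2\preceq C(\log d)I$. A continuous symmetric matrix martingale, started at $0$ and with quadratic variation at most $vI$, reaches norm $1/4$ with probability at most $2de^{-c/v}$ \cite{BGM}. With \eqref{e.sde} this proves (b), and the first half of (c) follows.

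For the rest we use two facts. First, a density with covariance $\Sigma$ has supremum at least $\det(C\Sigma)^{-1/2}$. Second, a log-concave vector with covariance at most $2I$, in dimension at most $K$, lies w.o.p.\ within $2\sqrt K$ of its mean. That ball has volume at most $C^K$, so w.o.p.\ the density at the sampled point is at least $C'^{-K}$.

Apply the second fact to $(tX+\beta_t)/\sqrt{t^2+t}$. By Bayes' rule, w.o.p.\ $\mu_t$ has density at most $(C\sqrt{1+t}\log d)^d$. Hence $\tr A_t/d\ge(\det A_t)^{1/d}\gtrsim1/(1+t)$. For (d), work under $\mu_{t_0}$ and assume (b). All marginals of dimension at most $2K$ have density at most $(C\log d)^{2K}$. By the second fact applied to $\pi'X$, w.o.p.\ all $K$-dimensional marginals of the section have density at most $(C\log d)^{2K}$. The first fact now gives (d).
\end{proof}

The projection $\pi$ is not uniformly distributed, but it acts on a fixed matrix as if it were.

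\begin{lemma}\label{l.flag}
For each fixed symmetric matrix $B$, w.o.p.\
$\big|\pi B\pi-\frac{\tr B}{d}\pi\big|\le C\frac kd|B|$.
\end{lemma}

\begin{proof}
We may assume $\tr B=0$. Reveal the outer points one at a time. This produces projections $p_i$ of ranks $i=d,\dots,q$ with $p_q=\pi$ and $p_{i-1}=p_i-ee^T$. Here $e=y/|y|$, and given the past, $y$ is isotropic and log-concave on the range of $p_i$. Put $B_i=p_iBp_i$, $t_i=\tr B_i$ and $N_i=|B_i|^2+t_i^2/q$. Then
\[
|B_{i-1}|^2=|B_i|^2-2|B_ie|^2+(e^TBe)^2,\qquad t_{i-1}=t_i-e^TBe .
\]
By \eqref{e.conc}, w.o.p.\ $e^TBe=t_i/i+\tO(\sqrt{N_i}/i)$ and $|B_ie|^2=|B_iy|^2/i+\tO(N_ii^{-3/2})$. Therefore
\[
N_{i-1}\le N_i\Big(1-\frac2i+\xi_i+\frac{Cq}{i^2}+\tO\Big(\frac1{i\sqrt q}\Big)\Big),\qquad \xi_i=\frac{2(|B_i|^2-|B_iy|^2)}{iN_i},
\]
with $\xi_i=0$ if $N_i=0$. The $\xi_i$ are martingale differences with $\|\xi_i\|_p\le C_p/i$. Burkholder's inequality gives $\|\sum\xi_i\|_p\le C_pq^{-1/2}$, so w.o.p.\ $\sum\xi_i\le1$. Multiplying the inequalities gives $N_q\le C(q/d)^2|B|^2$.
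\end{proof}

Let $X$ have law $\mu$ or $\gamma$, independently of $\pi$, and write $X=Y+Z$ with $Y=\pi X$. Call $Y$ \textbf{tame} if, given $\pi$ and $Y$, the mean of $Z$ has norm at most $1$ and its covariance on $E$ lies between $\frac12I$ and $2I$.

\begin{lemma}\label{l.tame}
Let $k=\lceil d^{1/100}\rceil$. W.o.p.\ $\pi$ is such that $Y$ is within total variation distance $\tO(d^{-1/5})$ of a standard Gaussian on $E^\perp$, and $Y$ is tame with probability $1-\tO(d^{-1/15})$.
\end{lemma}

\begin{proof}
Only the law $\mu$ needs proof. Let $\epsilon=d^{-1/15}$. Consider the functions $f(x)=b(\pi x)e^{\mathrm i\langle\omega(\pi x),x\rangle}$, where $b$ is complex valued, $\omega$ is $E$-valued, both are measurable, $|b|\le1$ and $|\omega|\le\epsilon$. We claim that w.o.p.
\begin{equation}\label{e.char}
\sup_f\Big|\int f\,d\mu-\int f\,d\gamma\Big|\lesssim\epsilon^3 .
\end{equation}

Let $u(a,A)$ be the mean of $f$ under the Gaussian with mean $a$ and covariance $A+d^{-8}I$. Run the process \eqref{e.sde} independently of $\pi$, up to time $t_1=d^{12}$. The function $u(\cdot,0)$ is $d^4$-Lipschitz and $A_{t_1}\preceq I/t_1$. So by \eqref{e.shift}, $u(a_0,A_0)$ and $\E u(a_{t_1},A_{t_1})$ are within $O(1/d)$ of $\int f\,d\gamma$ and $\int f\,d\mu$ respectively. Since $\partial_Au=\frac12\nabla_a^2u$, the second order terms in It\^o's formula cancel. The drift of $u(a_t,A_t)$ is thus $\frac12\langle S_3,\nabla_a^3u\rangle+\frac18\langle S_4,\nabla_a^4u\rangle$, where
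\[
S_3(v_1,v_2,v_3)=T_t(v_1,v_2,A_tv_3),\qquad S_4(v_1,\dots,v_4)=\langle T_t(v_1)v_2,T_t(v_3)v_4\rangle .
\]

Fix $t$ and put $\sigma=(1+t)^{-1/2}$. By Lemmas~\ref{l.loc} and~\ref{l.flag}, w.o.p.\ $\|A_t\|\lesssim\sigma^2$, $\pi A_t\pi\gtrsim\sigma^2\pi$, and $S_j\lesssim\sigma^{j+2}$ on unit vectors. We show that the last bound improves by a factor $kd^{-1/4}$ when one of the vectors is in $E^\perp$. Let $T$ be a fixed $3$-tensor, symmetric in its last two indices, whose contraction with a unit vector in any one index has norm at most $1$. For an orthonormal basis $(e_\alpha)$ of $E^\perp$, the $(a,b)$ entry of $\sum_\alpha T(e_\alpha)^2$ is $\tr(\pi B^{ab})$, where $B^{ab}_{ij}=\sum_hT_{iah}T_{jbh}$. Both $\sum_{a,b}(\tr B^{ab})^2$ and $\sum_{a,b}|B^{ab}|^2$ are at most $d$, since each is the squared norm of a Gram matrix of slices of $T$, which has operator norm at most $1$. Lemma~\ref{l.flag} gives w.o.p.
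\[
|\tr(\pi B^{ab})|\le\frac kd|\tr B^{ab}|+\frac{Ck^{3/2}}d|B^{ab}|,\qquad\text{so}\qquad\Big|\sum_\alpha T(e_\alpha)^2\Big|\le Ck^{3/2}d^{-1/2}.
\]
Hence $\|T(e)\|\le Ckd^{-1/4}$ for all unit $e\in E^\perp$. Applying this to multiples of $T_t$ and $T_t(A_t\cdot,\cdot,\cdot)$ gives the improvement.

Next put $A=A_t+d^{-8}I$ and $L=A\pi(\pi A\pi)^{-1}\pi$, so that $\|L\|\lesssim1$. Conditioning the Gaussian on its projection $y$ gives
\[
u(a,A_t)=\int_{E^\perp}\phi(y-\pi a)\,b'(y)\,e^{\mathrm i\langle w(y),a\rangle}\,dy .
\]
Here $\phi$ is the centered Gaussian density with covariance $\pi A\pi$, the function $b'$ does not depend on $a$ and has $|b'|\le1$, and $w=(I-L)^T\omega$ has $|w|\lesssim\epsilon$. Expand $\nabla_a^ju$ by the product rule. The term with no derivative on $\phi$ contributes $\tO(\sigma^2\epsilon^3)$ to the drift. The tensor $\nabla^p\phi$ has at most $k^p$ entries, each of $L^1$ norm $\tO(\sigma^{-p})$. So the other terms contribute $\tO(\sigma^2k^5d^{-1/4})=\tO(\sigma^2\epsilon^3)$.

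On the exceptional event, the drift is at most $d^C(1+|T_t|+|A_t|)^2$ for every $f$. This has polynomially bounded moments, so for w.o.p.\ every $\pi$ the exceptional events contribute at most $1/d$. Since $\int_0^{t_1}\sigma^2dt\lesssim1$, we have proved \eqref{e.char}.

Taking $\omega=0$ proves the first assertion. Let $\varphi_Y$ be the characteristic function of $Z$ given $Y$. Optimizing over $b$ and $\omega$ gives $\E\sup_{|\omega|\le\epsilon}|\varphi_Y(\omega)-e^{-|\omega|^2/2}|\lesssim\epsilon^3$. So the supremum is at most $\epsilon^2/10$ with probability $1-\tO(\epsilon)$. In that case let $e\in E$ be a unit vector, and let $\langle e,Z\rangle$ have conditional mean $a$ and variance $v$. By log-concavity,
\[
\varphi_Y(se)=e^{\mathrm isa}\big(1-vs^2/2+O(v^{3/2}s^3)\big).
\]
Comparing absolute values at $s=\epsilon\min(1,\sqrt{2/v})$ gives $\frac12\le v\le2$. If $|a|>1$, then $s=\epsilon/|a|$ gives a contradiction. So $Y$ is tame.
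\end{proof}

\section{Smoothing by the outer points}

In this section functions may take values in Euclidean spaces of any dimension. For a random element $N$ of $E^m$ put $\cP_N\Phi=\E\,\Phi(\cdot+N)$. Write $\cH_s$ for this operator when $N$ is a centered Gaussian with covariance $sI$. Bessel's inequality gives $\|\nabla\cH_s\Phi\|_\infty\le s^{-1/2}\|\Phi\|_\infty$. We first see how one block of points smooths.

\begin{lemma}\label{l.block}
Let $z_i$, $i\in J$, be independent random vectors in a Euclidean space, with Poincar\'e constants $\tO(1)$ and covariances $\gtrsim I-P_i$, where the $P_i$ are orthogonal projections. Let $\theta_i\in\R^m$ be fixed, with $H=\sum_J\theta_i\theta_i^T$ invertible. Put $N=\sum_Jz_i\theta_i^T$, $\cP=\cP_N\cH_s$ and
\[
\cJ\Phi=\nabla\cP\Phi-\sum_{i\in J}P_i(\nabla\cP\Phi)\theta_i\theta_i^TH^{-1}.
\]
Then $\|\cJ\Phi\|_\infty\lesssim\|H^{-1}\|^{1/2}\big(1+s^{-1/2}\max_i|\theta_i|\big)\|\Phi\|_\infty$.
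\end{lemma}

\begin{proof}
By translation we may work at $0$. Let $f$ be one coordinate of $\cH_s\Phi$. Put $U=\E\nabla f(N)$ and $f_i(z_i)=\E[f(N)\mid z_i]$, so that $\E\nabla f_i=U\theta_i$. The Poincar\'e inequality for $f_i(z)-\langle U\theta_i,z\rangle$ gives
\[
|(I-P_i)U\theta_i|^2\lesssim\Var\langle U\theta_i,z_i\rangle\lesssim\Var f_i+|\theta_i|^2\,\E\big|\E[\nabla f(N)\mid z_i]-U\big|^2 .
\]
Centered conditional expectations on independent variables are orthogonal. So the sum over $i$ is $\lesssim\E f(N)^2+\max|\theta_i|^2\,\E|\nabla f(N)|^2$. The corresponding coordinate of $\cJ\Phi(0)$ is $\sum_i(I-P_i)U\theta_i\theta_i^TH^{-1}$, whose squared norm is at most $\|H^{-1}\|\sum_i|(I-P_i)U\theta_i|^2$. Now sum over the coordinates.
\end{proof}

Fix a measurable function $F$ of $V$ with $|F|\le1$, and put $p_0=7500$. The next lemma constructs a $\sigma$-field $\cG$. For arbitrary $\theta$ and $W\in E^m$, we define $\theta_{k+1},\dots,\theta_n$ and $V$ by \eqref{e.solve} and set
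\[
\Psi(\theta,W)=\E\big[F(V)\,1\{\theta_{k+1},\dots,\theta_n\text{ is regular}\}\mid\cG\big].
\]

\begin{lemma}\label{l.smooth}
There are a $\sigma$-field $\cG$, independent of the inner points and determining $E$, and a $\cG$-measurable positive definite operator $M$ on $E$, such that w.o.p.\ $\|M\|\le C$, $\tr M\le Ck^{6/5}$, and the following holds. Let $s>0$ and $\lambda=1+(ks)^{-1/2}$. Suppose that the law of $N$ satisfies
\begin{equation}\label{e.base}
\|\nabla^p\cP_N\Phi\|_\infty\lesssim\lambda^p\|\Phi\|_\infty\qquad\text{for all $\Phi$ and all }p\le p_0 .
\end{equation}
Then, with $D=M^{-1/2}\nabla$, we have $\|D^p\cP_N\cH_s\Psi(\theta,\cdot)\|_\infty\lesssim\lambda^p$ for all $\theta$ and all $p\le p_0$.
\end{lemma}

\begin{proof}
Put $R=\lceil k^{1/5}\rceil$ and $K_l=kR^l$. Let $\ell$ be maximal with $K_\ell\le n$, so that $\ell\le C$. For $1\le l\le\ell$ and $i$ in the block $J_l=(K_{l-1},K_l]$, write $x_i=y_i+z_i$ with $y_i=\pi_{K_l}x_i$. Let $\cG$ be generated by the points $x_i$ with $i>K_\ell$ and, for $k<i\le K_\ell$, by $y_i$ and $t_0x_i+\sqrt{t_0}G_i$, where the $G_i$ are new standard Gaussians.

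Reveal the blocks from last to first. The space $E_{K_{l-1}}$ is spanned by $E_{K_l}$ and the $y_i$ with $i\in J_l$. Hence $\cG$ determines all these spaces, and given $\cG$ the vectors $z_i\in E_{K_l}$ are independent, with the laws considered in Lemma~\ref{l.loc}(d). Their Poincar\'e constants are at most $1/t_0$. Let $P_i$ project onto the eigenspaces of the small eigenvalues in that lemma. W.o.p.\ its rank is at most $K_l$. From now on $\cG$ is fixed.

Define operators on $E$ by $M_0=I$ and
\[
M_l=\frac k{K_l}I+\pi_{K_l}M_{l-1}\pi_{K_l}+\frac1{K_l}\sum_{i\in J_l}P_iM_{l-1}P_i,
\]
and let $M=M_\ell$. Then $\|M_l\|\le3^l$. By the rank bounds, $u_l=\tr(M_l-\frac k{K_l}I)$ satisfies $u_l\le2(u_{l-1}+kR)$. As $K_\ell>n/R$, it follows that $\tr M\le CkR$.

A \emph{function of level $l$} is a bounded function $\Phi(v,U)$ of $v=(\theta_i)_{k<i\le K_l}$ and $U\in E_{K_l}^m$ that vanishes unless $v$ is regular. Each $W\in E^m$ gives such a pair, with $v$ from \eqref{e.solve} and $U=W+\sum_{k<i\le K_l}x_i\theta_i^T$. Adding an element of $E_{K_l}^m$ to $W$ leaves $v$ unchanged and adds the same element to $U$. Let $\Gamma_h$ be independent centered Gaussians on $E_{K_h}^m$ with covariance $(s/\ell)I$. Let $\langle\Phi\rangle_l(W)$ be the expectation of $\Phi$ at the pair given by $W+N+\Gamma_1+\dots+\Gamma_l$, with $N$ independent of everything else. We prove by induction that
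\begin{equation}\label{e.ind}
\big\|(M_l^{-1/2}\nabla)^p\langle\Phi\rangle_l\big\|_\infty\lesssim\lambda^p\|\Phi\|_\infty\qquad(p\le p_0).
\end{equation}
The case $l=0$ is \eqref{e.base}. The case $l=\ell$ proves the lemma, because the integrand defining $\Psi$ has level $\ell$ and $\sum\Gamma_h$ has covariance at most $sI$.

Let $(v',U')$ be the pair at level $l-1$. The vectors $\theta_i$ with $i\in J_l$ are determined by $\pi_{K_l}U'+\sum_{J_l}y_i\theta_i^T=0$, and then $U=(I-\pi_{K_l})U'+\sum_{J_l}z_i\theta_i^T$. Thus $\Phi(v,(I-\pi_{K_l})U')$ is a function of level $l-1$. Write $[\Phi]$ for its image under $\langle\cdot\rangle_{l-1}$. Split $J_l$ into $p_0$ nearly equal intervals. Let $\cP_h$ and $\cJ_h$ be the operators of Lemma~\ref{l.block} for the $h$th interval, with variance $s/(\ell p_0)$, acting on $U$ for each fixed regular $v$. They commute with one another and with multiplication by functions of $v$, and
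\[
\langle\Phi\rangle_l=[\cP_1\cdots\cP_{p_0}\Phi].
\]
Derivatives along $E_{K_l}^m$ pass inside the bracket. So, with $C_i=\theta_i\theta_i^TH^{-1}$ and $i$ running over the $h$th interval,
\begin{equation}\label{e.three}
\nabla[\cP_h\Phi]=[\cJ_h\Phi]+\pi_{K_l}\nabla[\cP_h\Phi]+\sum_iP_i\big[(\nabla\cP_h\Phi)C_i\big].
\end{equation}
By regularity, $\cJ_h$ has norm $\lesssim\lambda\sqrt{k/K_l}$, and each entry $\chi$ of $C_i$ is a function of $v$ of size $\tO(1/K_l)$. Each column of the $i$th summand is therefore a sum of $m$ columns of matrices $P_i\nabla[\cP_h(\chi\Phi)]$.

Use \eqref{e.three} for the $h$th derivative, $h=1,\dots,p$. In each resulting term, some number $p'$ of the derivatives have become operators $\cJ_h$. The other $p-p'$ act on the bracket of a function of size $\lesssim(\lambda\sqrt{k/K_l})^{p'}\|\Phi\|_\infty$, and each is followed by $\pi_{K_l}$ or by an average $\frac1{K_l}\sum_iP_i$. On the indices of the first kind use $\|M_l^{-1/2}\|\le\sqrt{K_l/k}$. On the others use
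\[
|M_l^{-1/2}\pi_{K_l}B|\le|M_{l-1}^{-1/2}B|,\qquad\Big|M_l^{-1/2}\frac1{K_l}\sum_iP_iB_i\Big|\le\max_i|M_{l-1}^{-1/2}B_i| .
\]
These hold for arbitrary tensors, by the definition of $M_l$ and the Cauchy--Schwarz inequality. The induction hypothesis for $p-p'$ derivatives now gives \eqref{e.ind}.
\end{proof}

\section{Gale dual for independent log-concave points}

For $h\in\R^m$ put $L_m(h)=|h|^4-2(m+2)|h|^2+m(m+2)$. Under the standard Gaussian measure, $L_m$ is orthogonal to all polynomials of degree at most three and has variance $8m(m+2)$. Both theorems will follow from the next lemma.

\begin{lemma}\label{l.key}
Let $x_1,\dots,x_n$ all have law $\mu$. Let $\theta$ be a uniformly random $n\times m$ matrix with orthonormal columns, and put $\eta_i=\sqrt d\,\theta_i$. For every measurable $F$ with $|F|\le1$,
\[
\E F(V)=\E\Big[F(\spn\theta)\Big(1+\frac\kappa{8d}\sum_{i=1}^nL_m(\eta_i)\Big)\Big]+\tO(1/d).
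\]
\end{lemma}

Both sides are unchanged if we average $F$ over permutations of the coordinates, so we assume that $F$ is symmetric. Let $F_r$ be the expectation of $F(V)$ when $r$ points have law $\gamma$ and the others have law $\mu$. Put $\Delta F_r=F_{r+1}-F_r$. Thus $\Delta^jF_r$ is obtained by integrating $x_1,\dots,x_j$ against $\gamma-\mu$ while $r$ other points are Gaussian. In the next two lemmas $1\le j\le1250$ and $0\le r\le n-j$.

\begin{lemma}\label{l.few}
We have $\Delta^jF_r\lesssim d^{-j/250}$.
\end{lemma}

\begin{lemma}\label{l.many}
If $r\ge d^{1/500}$ then $\Delta^jF_r\lesssim\big(\min(r^{3/5},\sqrt d)/r^2\big)^j$. Moreover,
\[
n(F_{n-1}-F_n)=\frac\kappa{8d}\,\E\Big[F(\spn\theta)\sum_{i=1}^nL_m(\eta_i)\Big]+\tO(1/d).
\]
\end{lemma}

We begin by deducing Lemma~\ref{l.key}.

\begin{proof}[Proof of Lemma~\ref{l.key}]
Take $j=1250$. Lemma~\ref{l.few} for $r<d^{1/500}$, and Lemma~\ref{l.many} for larger $r$, give $\Delta^jF_r\lesssim d^{-1}(r+1)^{-j}$. Let $b(r)$ be the polynomial of degree less than $j$ that agrees with $F_r$ for $n-j<r\le n$. Summing $j$ times gives, for all $0\le r\le n$,
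\[
F_r-b(r)=(-1)^j\sum_{s=r}^{n-j}\binom{s-r+j-1}{j-1}\Delta^jF_s=\tO(1/d).
\]
For $r\ge n/2$, Lemma~\ref{l.many} gives $\Delta^2F_r\lesssim d^{-3}$. Hence the polynomial $b(r)-F_n-(n-r)(F_{n-1}-F_n)$ is $\tO(1/d)$ at all integers in $[n/2,n]$. By Lagrange interpolation at $j$ well-separated integers there, it is also $\tO(1/d)$ at $r=0$. So $F_0=F_n+n(F_{n-1}-F_n)+\tO(1/d)$, and Lemma~\ref{l.many} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.few}]
Take $k=\lceil d^{1/100}\rceil$, and condition on $\cG$ and $y_{j+1},\dots,y_k$. At negligible cost we may assume the conclusions of Lemmas~\ref{l.tame} and~\ref{l.smooth}. These $y_i$ are independent given $\pi$, so we may also assume that at most $\log d$ of them are not tame. Let $N=\sum_{j<i\le k}z_i\theta_i^T$. Put $\Phi_s(\theta,\cdot)=\cP_N\cH_s\Psi(\theta,\cdot)$ if $\theta_1,\dots,\theta_k$ is regular, and $\Phi_s=0$ otherwise.

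Let $s_0=d^{-20}$. Adding independent Gaussians of covariance $s_0I$ on $E$ to $z_1,\dots,z_k$ preserves $\theta$ and adds a Gaussian of covariance $s_0I$ to $W$. So by Lemma~\ref{l.regular} and \eqref{e.shift}, up to an error $O(d^{-5})$ it suffices to bound
\begin{equation}\label{e.few}
\int\E_\theta\,\Phi_{s}\Big(\theta,\sum_{a\le j}z_a\theta_a^T\Big)\,d(\gamma-\mu)^{\otimes j}
\end{equation}
at $s=s_0$. Here $\E_\theta$ averages over the choice of basis.

Split $(j,k]$ into $p_0$ nearly equal intervals and discard the indices that are not tame. For regular $\theta$, each resulting set has $\sum\theta_i\theta_i^T\gtrsim I$. Applying Lemma~\ref{l.block} with $P_i=0$ to these sets in turn shows that $\cP_N\cH_{s/2}$ satisfies \eqref{e.base}. By Lemma~\ref{l.smooth},
\[
|D^p\Phi_s|\lesssim\big(1+(ks)^{-1/2}\big)^p\qquad(p\le p_0).
\]
Since $|M|\le Ck^{3/5}$, the heat equation gives $\partial_s^j\Phi_s\lesssim k^{3j/5}(1+1/(ks))^j$. Integrating this at $s=s_0+s_1+\dots+s_j$ over $(s_1,\dots,s_j)\in[0,1/k]^j$ gives
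\[
\sum_{h=0}^j(-1)^h\binom jh\Phi_{s_0+h/k}=\tO(k^{-2j/5}).
\]
So it is enough to bound \eqref{e.few} for $s\ge1/k$. Then $\theta$ does not depend on $z_1,\dots,z_j$ and $|\theta_a|^2\lesssim1/k$, so the derivatives $D^p$ of the integrand in these variables are $\tO(k^{-p/2})$.

Consider a function $g(y,z)$ of one point with $|D_z^pg|\le k^{-p/2}$ for $p=0,1,2$. Condition on a tame value $y$ of $Y$. Replacing $Z$ by its centered version $\bar Z$ changes $\E g(y,Z)$ by $O(k^{-1/2})$. By the Poincar\'e inequality, for $0\le t\le1$,
\[
\frac d{dt}\E g(y,t\bar Z)=\E\big\langle M^{1/2}\bar Z,\;D_zg(y,t\bar Z)-\E D_zg(y,t\bar Z)\big\rangle\lesssim\frac{\sqrt{\tr M}}k\lesssim k^{-2/5}.
\]
Thus under both $\mu$ and $\gamma$ we may replace $g(Y,Z)$ by $g(Y,0)$ at cost $\tO(k^{-2/5})$. By Lemma~\ref{l.tame}, $\int g\,d(\gamma-\mu)\lesssim k^{-2/5}$. Apply this in $x_1$, to the integrand and to all linear functionals of its derivatives in $z_2,\dots,z_j$. Then continue with $x_2$, and so on. This bounds \eqref{e.few} by $\tO(k^{-2j/5})$.
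\end{proof}

When many points are Gaussian we can do better. We take them as inner points, so that the law of $\theta$ is explicit, and we gain a further factor from the symmetry of $F$.

\begin{proof}[Proof of Lemma~\ref{l.many}]
Take $k=r+j$, with $x_{j+1},\dots,x_k$ Gaussian. Condition on $\cG$ and assume the conclusion of Lemma~\ref{l.smooth}. Extend $M$ by the identity on $E^\perp$, so that $D$ acts on functions on $\R^d$. With $\tau=\min(k^{3/5},\sqrt d)$ we have $\tr M\le C\tau^2$. Put $\hat y=\pi x/\sqrt q$ and $\eta_i=\sqrt q\,\theta_i$, and define $j\times j$ matrices by
\[
(I+\Omega)_{ab}=\langle\hat y_a,\hat y_b\rangle,\qquad S_{ab}=\langle\eta_a,\eta_b\rangle .
\]

\emph{The law of $\theta$.} Fix $x_1,\dots,x_j$. Let $U$ be a uniformly random orthonormal basis of the dependencies of $y_{j+1},\dots,y_k$ modulo the span of $y_1,\dots,y_j$. It extends to a basis $\binom BU$ of the dependencies of $y_1,\dots,y_k$. The components of the Gaussian points along that span are independent of $U$. Hence $B$ is independent of the uniformly distributed $U$, and its columns are independent centered Gaussians with covariance $(q(I+\Omega))^{-1}$. We may take $\theta=\binom BU(I+B^TB)^{-1/2}$, and then $qBB^T=S(I-S/q)^{-1}$. Averaging over Gaussian $y_1,\dots,y_j$ makes $\theta$ uniform and, by a linear change of variables, gives $B$ a density proportional to $\det(I+BB^T)^{-k/2}$. So the density of $\theta$ given $x_1,\dots,x_j$, relative to the uniform law, is
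\[
c_0\det(I+\Omega)^{m/2}\exp\Big(-\tfrac12\tr\big((I+\Omega)S(I-S/q)^{-1}\big)\Big)\det(I-S/q)^{-k/2},
\]
where $1/c_0=\E_\gamma\det(I+\Omega)^{m/2}=1+\tO(1/k)$. This equals
\begin{equation}\label{e.density}
c_0\det(I+\Omega)^{m/2}e^{-\frac12\tr\Omega S}\exp\sum_{h\ge1}q^{-h}\Big(\frac m{2h}\tr S^h-\frac h{2h+2}\tr S^{h+1}-\frac12\tr\Omega S^{h+1}\Big).
\end{equation}

From now on $\theta$ is uniform. Let $\chi(\theta)$ be the indicator of $\max_{i\le k}|\theta_i|^2\le\Lambda/k$, and with standard Gaussians $G_i$ on $E$ put
\[
\psi(\theta,z)=\chi(\theta)\,\E_G\Psi\Big(\theta,\sum_{a\le j}z_a\theta_a^T+\sum_{j<i\le k}G_i\theta_i^T\Big).
\]
Up to sign and a negligible error, we must integrate $\psi$ times \eqref{e.density} over $\theta$ and against $(\mu-\gamma)^{\otimes j}$. When $\chi=1$ we have $\|S\|\lesssim1$, and w.o.p.\ $\|\Omega\|\lesssim k^{-1/2}$. So with an error $\tO(k^{-2j})$ we may replace \eqref{e.density} by $c_0$ times a Taylor polynomial of bounded degree in $1/q$ and the entries of $\Omega$. Write the traces in the sum over $h$ as sums of products of entries. We obtain boundedly many terms
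\[
q^{-s}\prod_a(|\hat y_a|^2-1)^{l_a}\prod_{a<b}\langle\hat y_a,\hat y_b\rangle^{e_{ab}}\;Q(\eta_1,\dots,\eta_j),
\]
where $Q$ is a polynomial of bounded degree with coefficients $\tO(1)$. Fix one term, and let $e_a$ be the degree of the second product in $\hat y_a$. Call a polynomial \emph{centered in $a$} if its standard Gaussian integral in $\eta_a$ vanishes identically. Then:
\begin{enumerate}
\item[(i)] $Q$ is even or odd in $\eta_a$ according to the parity of $e_a$.
\item[(ii)] $Q$ is centered in all but at most $2s$ of the indices $a$ with $e_a=0<l_a$.
\end{enumerate}
Property (i) holds because each factor is unchanged when $\hat y_a$ and $\eta_a$ both change sign. For (ii), a product of entries carrying $q^{-h}$ involves at most $h+1\le2h$ indices other than those of an off-diagonal entry of $\Omega$. Suppose $e_a=0$ and $a$ is involved in none of these products. Then $Q$ depends on $\eta_a$ only through a factor equal to the coefficient of $t^{l_a}$ in $(1+t)^{m/2}e^{-t|\eta_a|^2/2}$. This function has Gaussian mean $1$ for all $t>-1$, which proves (ii).

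\emph{One point.} Let $X$ and $G$ be independent with laws $\mu$ and $\gamma$, and put $X_\alpha=X\sin\alpha+G\cos\alpha$ for $0\le\alpha\le\frac\pi2$. This vector is isotropic and log-concave. Its derivative $X'_\alpha$ is isotropic and orthogonal to all affine functions of $X_\alpha$. In $\frac d{d\alpha}\E g(X_\alpha)=\E\langle M^{1/2}X_\alpha',Dg(X_\alpha)\rangle$ we may therefore subtract any affine function from $Dg$. Two applications of the Poincar\'e inequality give
\begin{equation}\label{e.compare}
|\E g(X_\alpha)-\E g(G)|\lesssim\tau\sup_{\alpha'}\|D^3g(X_{\alpha'})\|_2 .
\end{equation}
Let $\cL_l(g)=\int(|\hat y|^2-1)^lg\,d(\mu-\gamma)$. For $l=0,1,2$ put $p(l)=3,1,0$ respectively. With $p=p(l)$ we have
\begin{equation}\label{e.L}
\cL_l(g)\lesssim\tau k^{(p-3)/2}\sup_\alpha\|D^pg(X_\alpha)\|_2 .
\end{equation}
For $l=0$ this is \eqref{e.compare}. The other two cases hold because $|\hat y|^2-1$ has mean zero and size $\tO(k^{-1/2})$; for $l=1$ we also use the Poincar\'e inequality.

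Suppose that $|D^pg|\le k^{-p/2}(1+|\hat y|)^C$ for all $p\le6$. Apply \eqref{e.compare} to linear functionals of $D^pg$, and apply the Poincar\'e inequality to $D^pg$. For $p\le3$ this gives $\|D^pg(X_\alpha)-\E_\gamma D^pg\|_2\lesssim k^{-(p+1)/2}$. Take $p=p(l)$ and let $g_0$ be the homogeneous polynomial of degree $p$ with $D^pg_0=\E_\gamma D^pg$. Using \eqref{e.L} for $g_0$ and for $g-g_0$, we get
\begin{equation}\label{e.split}
\cL_l(g)=\tau k^{-3/2}\big\langle B_l,\,k^{p/2}\E_\gamma D^pg\big\rangle+\tO(\tau k^{-2}),
\end{equation}
where $B_l$ does not depend on $g$ and $|B_l|\lesssim1$. For $l\ge3$, \eqref{e.split} holds with no main term.

\emph{Several points.} We must apply $\cL_{l_1}\otimes\dots\otimes\cL_{l_j}$ to
\[
g=\prod_{a<b}\langle\hat y_a,\hat y_b\rangle^{e_{ab}}f(z),\qquad f(z)=\E_\theta[Q(\eta)\psi(\theta,z)].
\]
Split each $\cL_{l_a}$ into the main term of \eqref{e.split} and a remainder. Let $A$ be the set of indices at which the main term is chosen, and bound the remainders one variable at a time. It then suffices to prove the following. For each $a$, apply to $g$ an operator $\langle B_a,k^{p_a/2}D_{x_a}^{p_a}\rangle$, where $|B_a|\le1$, $p_a\le6$, and $p_a=p(l_a)$ for $a\in A$. Integrate $x_a$ against $\gamma$ for $a\in A$. The result is
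\begin{equation}\label{e.goal}
\lesssim k^{s-|A|/2}\prod_{a\notin A}(1+|\hat y_a|)^C .
\end{equation}
Indeed, our term is then $\lesssim q^{-s}(\tau k^{-3/2})^{|A|}(\tau k^{-2})^{j-|A|}k^{s-|A|/2}\lesssim(\tau k^{-2})^j$.

Use the product rule. Suppose $p_a'$ of the derivatives in $x_a$ fall on $f$, so that $u_a=e_a-p_a+p'_a$ copies of $\hat y_a$ remain. Put $p'=\sum p_a'\le p_0$. Up to a bounded factor, the result is a contraction of the tensors $B_a\otimes\hat y_a^{\otimes u_a}$ and
\[
\mathcal T=k^{p'/2}\,\E_{(z_a)_{a\in A}}\,D_{z_1}^{p_1'}\cdots D_{z_j}^{p_j'}f,
\]
with $\hat y_a^{\otimes u_a}$ replaced by its Gaussian mean when $a\in A$. No tensor is contracted with itself, so the contraction is at most the product of their norms. For $a\in A$ with $u_a>0$, the Gaussian mean has norm $O(k^{-1/2})$. For $a\in A$ with $u_a=0$, we have $e_a+p_a'=p(l_a)$. So either $e_a+p'_a$ is odd, or $l_a=2$ and $e_a=p_a'=0$. By (i) and (ii), the tensor of polynomials
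\[
Q'=Q(\eta)\,\eta_1^{\otimes p_1'}\otimes\dots\otimes\eta_j^{\otimes p_j'}
\]
is centered in every index of a set $A'\subseteq\{a\in A:u_a=0\}$ that omits at most $2s$ of these indices. Thus \eqref{e.goal} follows once we show that $|\mathcal T|\lesssim k^{-|A'|/2}$.

By the chain rule, $\mathcal T$ is a bounded multiple of $\E_\theta[\Theta(\theta)\cdot Q']$, contracted over the indices in $[m]$, where
\[
\Theta(\theta)=\chi(\theta)\,D_W^{p'}\Big|_{W=0}\E_G\Psi\Big(\theta,W+\sum_{a\in[j]\setminus A}z_a\theta_a^T+\sum_{i\in A\cup(j,k]}G_i\theta_i^T\Big).
\]
The Gaussian sum has covariance at least $\frac12I$, so $|\Theta|\lesssim1$ by Lemma~\ref{l.smooth}. Since $F$ is symmetric, $\Theta$ is invariant under permutations of the rows of $\theta$ in $A\cup(j,k]$. Expand the entries of $Q'$ into $\tO(1)$ products $\prod_a\varphi_a(\eta_a)$ of Hermite polynomials. Then $\varphi_a$ has Gaussian mean zero for $a\in A'$. Choose disjoint sets $I_a\subseteq(j,k]$ of size $\lfloor r/j\rfloor$. By symmetry, for $a\in A'$ we may replace $\varphi_a(\eta_a)$ by the average of $\varphi_a(\eta_i)$ over $i\in I_a$. Write $\theta=H(H^TH)^{-1/2}$, where $H$ has independent standard Gaussian rows $h_i$. W.o.p.\ $\eta_i=h_i+\tO(k^{-1/2})$ for all $i$, so each of these averages is $\tO(k^{-1/2})$ w.o.p. This proves the bound on $\mathcal T$, and the first assertion of the lemma.

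\emph{The last step.} Take $j=1$ and $k=n$, so that $q=d$, $E=0$ and $\Psi=F$. The terms of $F_{n-1}-F_n$ are, up to negligible errors, $c_0d^{-s}\cL_l(1)\,\E[F\,Q(\eta_1)]$. Here $\cL_0(1)=\cL_1(1)=0$, $\cL_2(1)=\kappa/d$, and $\cL_l(1)\lesssim d^{-l/2}$. For $(l,s)=(3,0)$ the polynomial $Q$ is centered, so the averaging above gains a factor $d^{-1/2}$. Hence all terms are $\tO(d^{-2})$ except the one with $(l,s)=(2,0)$, for which
\[
8Q(\eta)=(|\eta|^2-m)^2-2m=L_m(\eta)+4(|\eta|^2-m).
\]
Since $F$ is symmetric and $\sum_i(|\eta_i|^2-m)=-m^2$, the second assertion follows.
\end{proof}

It remains to pass from linear to affine dependencies.

\begin{proof}[Proof of Theorem~\ref{t.gale}]
Take an $n\times m$ standard Gaussian matrix with rows $h_i$, and let $h_i'$ consist of the first $m-1$ entries of $h_i$. Center the columns and apply the Gram--Schmidt process to obtain $w_1,\dots,w_m\in\one^\perp$. Independently, let $\beta$ be distributed as the squared length of the projection of a unit vector onto a uniform $m$-dimensional subspace. W.o.p.\ $\beta\lesssim1/n$. By invariance under the orthogonal maps fixing $\one$, the vectors
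\[
w_1,\ \dots,\ w_{m-1},\ \sqrt{1-\beta}\,w_m+\sqrt{\beta/n}\,\one
\]
form an orthonormal basis of a uniform subspace. Its intersection with $\one^\perp$ is $V'=\spn(w_1,\dots,w_{m-1})$, which depends only on the $h_i'$.

The sum $\sum L_m(\eta_i)$ does not depend on the choice of orthonormal basis. In this basis $\eta_i=h_i+Bh_i+b$, where w.o.p.\ $|B|,|b|\lesssim n^{-1/2}$. The sums $\sum\nabla L_m(h_i)$ and $\sum\nabla L_m(h_i)h_i^T$ have independent terms of mean zero, so they are $\tO(\sqrt n)$. Taylor's formula gives w.o.p.
\begin{equation}\label{e.taylor}
\sum_iL_m(\eta_i)=\sum_iL_m(h_i)+\tO(1).
\end{equation}
Also $\E[L_m(h_i)\mid h_i']=L_{m-1}(h'_i)$. Put $\Xi=\sum_iL_{m-1}(h_i')$. For points with law $\mu$ and any $|F|\le1$, Lemma~\ref{l.key} gives
\begin{equation}\label{e.affine}
\E F(V\cap\one^\perp)-\E F(V')=\frac\kappa{8d}\,\E[F(V')\,\Xi]+\tO(1/d).
\end{equation}
By the argument for \eqref{e.taylor}, w.o.p.\ $\Xi$ is within $\tO(1)$ of a function of $V'$. Taking the supremum over $F$ therefore gives $\delta(\mu,n)=\frac{|\kappa|}{16d}\E|\Xi|+\tO(1/d)$. Finally, $\Xi$ is a sum of $n$ independent centered terms of variance $8(m^2-1)$. The Berry--Esseen theorem in $L^1$ gives $\E|\Xi|=4\sqrt{n(m^2-1)/\pi}+\tO(1)$, and the formula follows.
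\end{proof}

We can now prove the theorem on Radon partitions.

\begin{proof}[Proof of Theorem~\ref{t.radon}]
Let $m=2$. The line $V'$ is spanned by the vector $u$ obtained by centering $(h_1',\dots,h_n')$. This is a standard Gaussian on $\one^\perp$, and its signs give the Youden partition. As in \eqref{e.taylor}, w.o.p.\ $\Xi=\sum L_1(u_i)+\tO(1)$. By \eqref{e.affine}, it suffices to show that $\E[F\sum L_1(u_i)]\lesssim1$ whenever $F$ depends only on the signs of $u$ and $|F|\le1$. Consider the vector field
\[
\zeta_i=u_i^3-3u_i-\lambda u_i^2,\qquad\lambda=|u|^{-2}\sum_i(u_i^3-3u_i).
\]
Its coordinates sum to zero, so it is tangent to $\one^\perp$ and its divergence there is $\sum\partial_i\zeta_i$. Also $\zeta_i=0$ when $u_i=0$. The divergence theorem on each orthant of $\one^\perp$ therefore gives $\E[F\cdot(\langle u,\zeta\rangle-\operatorname{div}\zeta)]=0$. We compute
\[
\langle u,\zeta\rangle-\operatorname{div}\zeta=\sum_iL_1(u_i)-\lambda\sum_i(u_i^3-2u_i)+|u|^{-2}\sum_iu_i^2(3u_i^2-3-2\lambda u_i).
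\]
We have $\sum u_i=0$, and w.o.p.\ $\sum u_i^3\lesssim\sqrt n$ and $|u|^2\ge n/2$. So the last two terms are $\tO(1)$ in mean. This proves the upper bound.

For the lower bound, a point with density proportional to $e^{-|x|}$ can be written as $\sqrt S\,G$, where $G$ has law $\gamma$ and $S$ is an independent $\chi^2_{d+1}$ variable. Let $w$ be the unit vector proportional to $(S_1^{-1/2},\dots,S_n^{-1/2})$. If $v$ is an affine dependency of the points $\sqrt{S_i}G_i$, then $(\sqrt{S_i}v_i)$ is a linear dependency of the $G_i$ that is orthogonal to $w$. So the Radon partition is distributed as the sign pattern of $g-\langle g,w\rangle w$, with $g$ standard Gaussian in $\R^n$. The Gaussian case corresponds to $w=\one/\sqrt n$.

Let $N$ be the sum of these signs, so that $|N|=n-2X_d$. Given $w$, the product of the $i$th and $j$th signs has mean
\[
-\frac2\pi\arcsin\frac{w_iw_j}{\sqrt{(1-w_i^2)(1-w_j^2)}}=-\frac2\pi\Big(1+\frac1n\Big)w_iw_j+\tO(n^{-5/2})
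\]
w.o.p., since $w_i^2=1/n+\tO(n^{-3/2})$. Hence
\[
\E N^2=n-\frac2\pi\Big(1+\frac1n\Big)\big(\E\langle w,\one\rangle^2-1\big)+o(1).
\]
The variance of $S^{-1/2}$, divided by its second moment, is asymptotic to $1/(2d)$. So $\E\langle w,\one\rangle^2=n-\frac12+o(1)$, and $\E N^2$ exceeds its Gaussian value by $\frac1\pi+o(1)$. In both cases, w.o.p.\ the projection moves each $g_i$ by $\tO(n^{-1/2})$, so that $N^2\lesssim d$. The two laws of $X_d$ are therefore at total variation distance at least $1/(d(\log d)^C)$.
\end{proof}

\end{document}
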